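\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\inv}{^{-1}}
\newcommand{\lmlt}[1]{\mathrm{LMlt}(#1)}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}

\title{Finite latin solutions of the Yang-Baxter equation classify flat knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rumples are the binary algebras that encode nondegenerate involutive set-theoretic solutions of the Yang-Baxter equation, and a rumple is latin if it is a quasigroup. The number of colorings by a finite rumple is an invariant of flat virtual knots. We prove that these invariants are complete, and that latin rumples suffice. Two flat knots have the same number of colorings by every finite latin rumple if and only if they are equal or one is the reversed mirror image of the other. In particular, the Joyce-Matveev theorem for quandles has an exact counterpart for rumples.

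The main step is a new construction of finite latin rumples, by which every finite $2$-quotient of a surface group can be recovered from a coloring of a given filling curve. We also determine the finite abelian groups over which there is an affine latin rumple, solving a problem of Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{set-theoretic solution} of the Yang-Baxter equation is a mapping $r:X\times X\to X\times X$ that obeys the braid relation
\[
(r\times 1)(1\times r)(r\times 1)=(1\times r)(r\times 1)(1\times r).
\]
By a theorem of Rump \cite{Rump}, the nondegenerate involutive solutions are the mappings given by $r(x,xy)=(y,yx)$, where $(X,\cdot)$ is a binary algebra whose left translations $L_x:y\mapsto xy$ and squaring map $\sigma:x\mapsto xx$ are bijective, and which satisfies
\begin{equation}\label{Eq:Rump}
(xy)(xz)=(yx)(yz).\tag{R}
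\end{equation}
Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{BKSV} named these algebras \emph{rumples}. They began the study of \emph{latin} rumples, in which the right translations are also bijective. They found the orders of the affine ones and obtained further examples as central extensions. See \cite{BC} for later developments.

The name is meant to recall quandles, whose importance rests on the theorem of Joyce \cite{J} and Matveev \cite{M}: the fundamental quandle determines a knot up to its reversed mirror image. An involutive solution cannot tell an overcrossing from an undercrossing, so the objects colored by rumples are \emph{flat knots}, also called flat virtual knots or virtual strings \cite{FKM,Tur}. These are closed curves on surfaces, up to homotopy and the addition or removal of empty handles. Let $\Col_X(K)$ be the set of colorings of a flat knot $K$ by a rumple $X$, and let $\overline K$ be the reversed mirror image of $K$. We show that the analogy with quandles extends to the Joyce-Matveev theorem, in a finite form.

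\begin{theorem}\label{Th:main}
The following conditions are equivalent for flat knots $K$ and $K'$:
\begin{enumerate}
\item $|\Col_X(K)|=|\Col_X(K')|$ for every finite latin rumple $X$;
\item $|\Col_X(K)|=|\Col_X(K')|$ for every finite rumple $X$;
\item $K$ and $K'$ have isomorphic fundamental rumples;
\item $K'=K$ or $K'=\overline K$.
\end{enumerate}
In \emph{(1)} it suffices to use those $X$ for which $\lmlt X=\gen{L_x:x\in X}$ is a $2$-group.
\end{theorem}

In particular, a flat knot is trivial if and only if it has exactly $|X|$ colorings by every finite latin rumple $X$.

Fenn, Kauffman and Manturov \cite{FKM} singled out the shortage of invariants of flat knots as one of the main challenges of virtual knot theory. Fenn and Turaev \cite{FT} obtained invariants from representations of the Weyl algebra, which also govern the affine latin rumples of \cite{BKSV}. Henrich and Nelson \cite{HN}, who call rumples semiquandles, introduced the counting invariants and used a rumple of order $4$ to detect the flat Kishino knot. The symmetry $K\mapsto\overline K$ was observed for biquandles in \cite{HK}. Flat knots can be compared geometrically by shortening curves \cite{HS}, but to our knowledge it was not known that rumples, finite or not, separate them, or that finite rumples detect the trivial flat knot. The analogue of (2)$\Rightarrow$(4) for quandles and classical knots was conjectured in \cite{CESY}, and Darn\'e \cite{Dar} has related it to profinite rigidity. The analogue of (3)$\Rightarrow$(4) for biquandles and virtual knots is recorded as a conjecture in \cite{NOSY}. Our proof ends with a profinite rigidity argument for filling curves; for simple curves see \cite{WX}.

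The main obstacle is to find enough finite rumples. The multipermutation solutions do not detect any null-homologous curve (Proposition \ref{Pr:mp}). In \cite[{\S}6]{BKSV}, latin rumples are built by extending a quotient that is already known. We instead construct latin rumples in which the freely chosen part of the operation controls the group action on which that choice depends.

The paper is organized as follows. In {\S}\ref{sec:flat} we define colorings and their holonomy. In {\S}\ref{sec:pro2} we prove what we need about pro-$2$ completions of surface groups. In {\S}\ref{sec:latin} we give two constructions of latin rumples and realize all finite $2$-quotients (Theorem \ref{Th:realize}). Theorem \ref{Th:main} is proved in {\S}\ref{sec:class}. The short {\S}\ref{sec:special} deals with multipermutation and affine rumples, and solves the problem posed in \cite[{\S}4.2]{BKSV}.

\section{Flat knots}\label{sec:flat}

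\subsection{Colorings}

A \emph{diagram} is a generically immersed oriented circle in a closed connected oriented surface $\Sigma$. A \emph{flat knot} is a class of diagrams under homotopy, orientation-preserving homeomorphisms, and the addition or removal of handles away from the curve. Reversing the orientations of both the curve and $\Sigma$ turns $K$ into $\overline K$.

The crossings cut a diagram into \emph{semiarcs}. The right-hand side of the curve will be called \emph{positive}. At a crossing, exactly one of the four corners is on the negative side of both branches, and we call it the \emph{source}. A \emph{coloring} by a rumple $X$ assigns an element of $X$ to each semiarc, subject to the following rule. If the two semiarcs bounding a source have colors $x$ and $y$, then their continuations through the crossing have colors $yx$ and $xy$, respectively.

The \emph{fundamental rumple} of $K$ is generated by the semiarcs subject to these relations, so colorings are its homomorphisms to $X$. It is an invariant of $K$ \cite{HN}. Passing to $\overline K$ does not change the positive sides. This gives the implications (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) of Theorem \ref{Th:main}.

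\subsection{Standard diagrams}\label{subsec:standard}

Let $K$ be nontrivial. Represent it on a surface $\Sigma$ of least genus by an element $\gamma$ of $\Gamma=\pi_1(\Sigma)$. The curve cannot be homotoped off an essential simple closed curve, or else we could lower the genus. Hence $\Sigma$ has genus at least $2$, and $\gamma$ \emph{fills}: its closed geodesic in a hyperbolic metric cuts $\Sigma$ into disks. This is the only property of $(\Sigma,\gamma)$ that we will use. Write
\[
\gamma=\eta^d,\qquad \eta=\delta^q,
\]
where $\delta$ is not a proper power, $q\ge1$ is a power of $2$, and $d\ge 1$ is odd. The case $q=d=1$ contains all the main ideas.

The \emph{$j$-cable} of a diagram consists of $j$ close parallel copies, joined into one curve by the braid $\sigma_1\cdots\sigma_{j-1}$ placed along one semiarc. Make the geodesic of $\delta$ generic by a $C^1$-small perturbation. Let $D_0$ be its $q$-cable, and let $D$ be the $d$-cable of $D_0$. Then $D$ is a diagram of $K$.

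From now on, semiarcs, crossings and (complementary) \emph{regions} are taken in the universal cover, where $\Gamma$ permutes them freely. Fix a base region $R_0$ outside the cabling bands. The lifts of $D_0$ are called \emph{lines}. They are embedded, and they form the $\Gamma$-set $\Gamma/\gen\eta$, with base point $\ell_0$. Along each line run $d$ lifts of $D$, called \emph{strands}.

Two lines are \emph{parallel} if they follow the same geodesic, and \emph{adjacent} if their geodesics cross. Adjacent lines meet exactly once. A crossing of $D_0$ or $D$ is \emph{essential} if it involves adjacent lines. All other crossings involve equal or parallel lines. Let $c$ be the number of $\Gamma$-orbits of essential crossings of $D_0$. The lines adjacent to $\ell_0$ form $2c$ orbits under $\gen\eta$, and we fix representatives
\[
m_j=h_j\ell_0\qquad(1\le j\le 2c).
\]
No $h_j$ lies in $\gen\delta$. The lines and their adjacencies form the \emph{crossing graph}. A \emph{circuit} is a cycle without repeated vertices.

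\begin{lemma}\label{Lm:graph}
The crossing graph is connected, and $\Gamma=\gen{\eta,h_1,\dots,h_{2c}}$. Any two edges at $\ell_0$ lie on a common circuit.
\end{lemma}
\begin{proof}
The lifted geodesics tessellate the plane by compact convex polygons. This gives connectedness, and hence the generators. Two consecutive vertices of the tessellation on the axis of $\delta$ are joined by the remaining sides of a polygon, which lie on other geodesics. So any two geodesics crossing the axis are joined by a chain of crossing geodesics that does not use the axis. Such a chain can be realized by lines, with prescribed ends. Two parallel lines have infinitely many common neighbors. Thus any two neighbors of $\ell_0$ are joined by a path avoiding $\ell_0$.
\end{proof}

\subsection{Holonomy}

The \emph{structure group} \cite{ESS} of a rumple $X$ is
\[
G_X=\gen{X\mid x\circ(xy)=y\circ(yx)}.
\]
It acts on $X$, with $x$ acting as $L_x\inv$. There is a cocycle $\kappa:G_X\to\Z X$ with $\kappa(x)=x$ and $\kappa(gh)=\kappa(g)+g\kappa(h)$.

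Let $f$ be a coloring of $D$. For a semiarc $e$, write $e^-$ and $e^+$ for the regions on its negative and positive sides. By the coloring rule there is a unique function $g$ from regions to $G_X$ with $g(R_0)=1$ and $g(e^+)=g(e^-)\circ f(e)$. The \emph{holonomy} of $f$ is the homomorphism
\[
\rho:\Gamma\to G_X,\qquad \rho(h)=g(hR_0).
\]
The image of $f(e)$ under the action of $g(e^-)$ is constant along each strand. This defines a $\rho$-equivariant map $\iota$ from strands to $X$.

Let $\V$ be the class of finite latin rumples $X$ for which $\lmlt X$ is a $2$-group. It is closed under finite products and subrumples. In a finite $2$-group, the images of $\gamma$ and $\eta$ generate the same subgroup. So for $X\in\V$, the map $\iota$ is a function on lines.

Put $\varepsilon_j=1$ if the attracting fixed point of $\eta$ is on the positive side of $m_j$, and $\varepsilon_j=-1$ otherwise.

\begin{lemma}\label{Lm:omega}
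For a coloring by $X\in\V$, we have
\[
\kappa(\rho(\eta))\equiv d\sum_{j=1}^{2c}\varepsilon_j\,\iota(m_j)\pmod{(\rho(\eta)-1)\Z X}.
\]
The same holds with $\eta\inv$ in place of $\eta$, both here and in the definition of $\varepsilon_j$.
\end{lemma}
\begin{proof}
Let $1_\ell$ be the indicator function of the positive side of $\ell$. Crossing a strand in the positive direction adds its $\iota$-value to $\kappa(g(R))$. Hence
\[
\kappa(\rho(\eta))=d\sum_\ell\bigl(1_\ell(\eta R_0)-1_\ell(R_0)\bigr)\iota(\ell).
\]
Lines parallel to $\ell_0$ contribute nothing. Over any other $\gen\eta$-orbit the coefficients telescope, to $\varepsilon_j$ for the orbit of $m_j$ and to $0$ otherwise.
\end{proof}

\section{Pro-$2$ completions of surface groups}\label{sec:pro2}

In this section and in {\S}\ref{sec:class}, $\Z_2$ denotes the $2$-adic integers. The first lemma refines Baumslag's proof \cite{Bau} that surface groups are residually free.

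\begin{lemma}\label{Lm:free}
Given finitely many nontrivial elements of $\Gamma$, there is a homomorphism to a finitely generated free group $F$ that kills none of them and sends $\delta$ to a nontrivial element that is not a proper power.
\end{lemma}
\begin{proof}
Write $\Sigma$ as the double of a hyperbolic surface $\Sigma_0$ whose boundary components are geodesics of length $1$, and put $F=\pi_1(\Sigma_0)$. Let $p_n:\Gamma\to F$ be induced by $n$ right Dehn twists along each boundary component, followed by folding. We show, for fixed $h\neq1$ and large $n$, that $p_n(h)\ne1$ and that $p_n(h)$ is a proper power only if $h$ is.

This is clear if $h$ is conjugate into one half. Otherwise $h$ is represented by a closed path made of geodesic arcs perpendicular to $\partial\Sigma_0$, lying alternately in the two halves and joined by boundary segments of signed lengths $t_1,\dots,t_{2r}$. Then $p_n(h)$ is represented by the folded arcs, joined by segments of lengths $t_i+(-1)^in$. For large $n$, a lift of this path to the universal cover of $\Sigma_0$ is a quasigeodesic with constants independent of $n$. In particular, $p_n(h)\ne1$.

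Distinct boundary lines stay close to each other only for a bounded length. So the boundary lines used by the lift are exactly those that stay close to the axis of $p_n(h)$ for a length of at least $n/2$. A root of $p_n(h)$ therefore preserves the lift. It shifts the boundary segments by an even number of steps, since their directions alternate. Thus a proper root makes the cyclic sequence of arcs and lengths $t_i$ periodic, with an even period, and $h$ is a proper power.
\end{proof}

In particular, $\Gamma$ embeds in its pro-$2$ completion $\widehat\Gamma$. Let $B=\gen\delta$, and let $\overline B\cong\Z_2$ be its closure. Since $B$ is the centralizer of $\delta$ in $\Gamma$, we have $\Gamma\cap\overline B=B$. For free groups, the first part of the next lemma is a special case of a theorem of Jaikin-Zapirain \cite{JZ}. We include a direct proof.

\begin{lemma}\label{Lm:amalgam}
\begin{enumerate}
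\item The natural map $\Gamma*_B\overline B\to\widehat\Gamma$ is injective.
\item Every finite $2$-quotient of $\Gamma$ factors through one in which $\eta$ is nontrivial, the $2c$ double cosets $\gen\eta h_j\gen\eta$ are distinct, and $\gen\eta\cap h_j\gen\eta h_j\inv=1$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must show that
\begin{equation}\label{Eq:reduced}
\delta^{b_1}k_1\cdots\delta^{b_r}k_r\ne1
\end{equation}
whenever $r\ge1$, $b_i\in\Z_2\setminus\Z$, $k_i\in\Gamma$, and $k_i\notin B$ for $i<r$. Apply Lemma \ref{Lm:free} to the commutators $[\delta,k_i]$ for $i<r$. This lets us replace $\Gamma$ by a free group $F$, in which we may take $\delta$ cyclically reduced.

Let $E=F\times\{\text{basis}\}$ be the edge set of the Cayley tree, and let $\widehat E=\widehat F\times\{\text{basis}\}$. Let $A\subseteq E$ be the axis of $\delta$, and put $\overline A=\overline BA$. As $F\cap\overline B=B$, the finitely many $B$-orbits in $A$ lie in distinct $\overline B$-orbits, and $\overline A\cap E=A$. For $k\in F\setminus B$ we have $\overline B\cap k\overline Bk\inv=1$. Otherwise this intersection would contain a positive power of $\delta$, which would commute with $k\delta k\inv$.

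It follows that $\overline A\cap w\overline A$ is finite for $w\in\widehat F\setminus\overline B$. Indeed, suppose that $ae=wa'e'$, where $a,a'\in\overline B$ and $e,e'$ are taken from a finite set of orbit representatives in $A$. Then $e=ke'$ with $k\in F$, and $w=ak{a'}\inv$. So $k\notin B$, and $a$ is determined by $e$ and $e'$.

Take a counterexample to \eqref{Eq:reduced} with $r$ minimal, and put $w_i=\delta^{b_1}k_1\cdots\delta^{b_{i-1}}k_{i-1}$. Then $w_i\notin\overline B$ for $2\le i\le r$, since otherwise we get a shorter counterexample or $k_1\in B$. The chain of the path from $1$ to $k$ is a cocycle $F\to\Z E$. It extends continuously to $\partial:\widehat F\to\Z_2[[\widehat E]]$, with values in the measures on $\widehat E$. Applying $\partial$ to the relation, we see that $\sum_iw_i\partial(\delta^{b_i})$ has finite support.

The measure $\partial(\delta^b)$ is supported on $\overline A$. Let $n$ be a power of $2$, and write $b=b'+nb''$ with $0\le b'<n$. For $e\in A$, the set $\delta^{n\Z_2}e$ has measure $\pm b''$ or $\pm(b''+1)$. So the support is all of $\overline A$ when $b\notin\Z$. The first term of the sum thus has infinite support, and the other terms meet this support in a finite set. This is a contradiction.

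(2) If $h_i=\eta^ah_j\eta^b$ with $a,b\in\Z_2$, then (1) gives $qa,qb\in\Z$. So $a,b\in\Z$ and $i=j$. The closures of the double cosets are therefore disjoint, and the first two properties hold in every sufficiently large finite $2$-quotient $P$.

Apply Lemma \ref{Lm:free} to the commutators $[\delta,h_j]$, and use the notation above. For each $j$ choose $e_j\in A\setminus h_jA$, so that $e_j\notin h_j\overline A$. Take $F_0\unlhd F$ of $2$-power index, so small that the $B$-orbits in $A$ remain disjoint modulo $F_0$ and $F_0e_j\cap h_jA=\emptyset$ for all $j$. Let $n$ be the order of $\delta$ modulo $F_0$. Counting passages through $F_0e_j$ gives a homomorphism $F_0\to\Z$ with value $\pm1$ on $\delta^n$ and value $0$ on $h_j\delta^nh_j\inv$.

Hence, in $Q=F/F_0^{|P|}[F_0,F_0]$, the groups $\gen\delta$ and $h_j\gen\delta h_j\inv$ have order $n|P|$ and contain different involutions. So they intersect trivially. The image of $\Gamma$ in $P\times Q$ is the required quotient, since its subgroup $\gen\delta$ embeds in $Q$.
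\end{proof}

\section{Two constructions of latin rumples}\label{sec:latin}

\subsection{Labelings}

Let $\rho:\Gamma\to G$ be a homomorphism, and let $V$ be an $\F_2G$-module. An \emph{affine action} is an action of $\Gamma$ on $V$ of the form $h*v=h*0+\rho(h)v$. A \emph{labeling} of $D_0$ or $D$ consists of an affine action and two $*$-equivariant functions
\[
W:\{\text{regions}\}\to V,\qquad b:\{\text{semiarcs}\}\to V,
\]
such that at each crossing $b$ changes by the same amount $\psi$ along both branches. Let $v$ be the sum of $b$ over the two semiarcs at the source, and let $J$ be the sum of $W$ over the four corners. We call $(v,\psi,J)$ the \emph{data} of the crossing. The data are equivariant for the linear action $\rho$.

Fix a semiarc $e_0$ of $\ell_0$. For a $\rho$-equivariant function $J$ on the crossings of $D_0$, let $\per(J)$ be the sum of its values along $\ell_0$ from $e_0$ to $\eta e_0$. Each inessential crossing of $D_0$ lies on a copy of the cabling braid. We call the region between its two outgoing semiarcs \emph{dependent}, and all other regions \emph{free}.

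\begin{lemma}\label{Lm:integrate}
Let $J$ and $\psi$ be $\rho$-equivariant functions on the crossings of $D_0$.
\begin{enumerate}
\item If $\per(J)=0$, there are an affine action and an equivariant $W$ with corner sums $J$. The elements $h*0$ depend linearly on $J$ and lie in the span of its values.
\item If an affine action satisfies $\eta*0=\per(\psi)$, there is an equivariant $b$ with changes $\psi$.
\item For any affine action, an equivariant function on the free regions extends uniquely to an equivariant $W$ whose corner sums agree with $J$ at the inessential crossings.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Define $S$ on the semiarcs of $\ell_0$ by starting with $S(e_0)=0$ and adding $J$ at each crossing. Since $\per(J)=0$, this extends $\rho$-equivariantly to all semiarcs. The four values of $S$ at a crossing add up to $0$. So $S(e)=W(e^-)+W(e^+)$ for a unique $W$ with $W(R_0)=0$. Put $h*0=W(hR_0)$.

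(2) Start with $b(e_0)=0$, add $\psi$ at each crossing, and extend equivariantly.

(3) Solve for the dependent regions one at a time along the braid.
\end{proof}

The next lemma takes care of the odd exponent $d$.

\begin{lemma}\label{Lm:cable}
A labeling of $D_0$ induces a labeling of $D$ with the same affine action. A crossing of $D_0$ with data $(v,\psi,J)$ becomes a grid of $d^2$ crossings with data $(v+(i+j)\psi,\psi,J)$, $0\le i,j<d$. The crossings of the new braid have data $(0,0,0)$.
\end{lemma}
\begin{proof}
In the band along a semiarc $e$, give every strand the label $b(e)$, and let $W$ alternate between $W(e^-)$ and $W(e^+)$ across the band. This is possible because $d$ is odd. In a grid, repeat the labels of the original crossing with period $2$ in both directions, counting $i$ and $j$ from the source.
\end{proof}

Now let $G$ be a finite $2$-group, and put $C=\gen{\rho(\eta)}$. Let $M_0$ be the free $\F_2\Gamma$-module spanned over $\F_2$ by the free regions, and put
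\[
M(\rho)=\F_2[G/C]\oplus(\F_2G\otimes_\Gamma M_0).
\]
The \emph{standard labeling} of $D_0$ has values in $M(\rho)$ and uses the linear action. It has $b=\rho(h)C$ along $h\ell_0$, and $W(R)=1\otimes R$ on free regions, and $J=v$ at inessential crossings. Let $(z_i,0,J_i)$, $1\le i\le c$, be its data at representatives of the essential crossings.

We say that $\rho$ is \emph{separating} if $C\ne1$, the $2c$ double cosets $C\rho(h_j)C$ are distinct, and the $2c$ vectors $z_i$, $J_i$ lie in distinct regular $G$-orbits. Since $M(\rho)$ is induced from $\rho(\Gamma)$, this property depends only on $\ker\rho$.

\begin{lemma}\label{Lm:separating}
Every finite $2$-quotient of $\Gamma$ factors through a finite $2$-quotient $\rho_0$ with the following property. A homomorphism $\rho$ to a finite $2$-group is separating whenever $\ker\rho\le\ker\rho_0$ and $\rho(\eta)$ has the same order as $\rho_0(\eta)$.
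\end{lemma}
\begin{proof}
Extend $W(R)=R\in M_0$ from the free regions so that the corner sums vanish at inessential crossings. The corner sums at the essential crossings are then linearly independent over $\F_2$. Indeed, for adjacent lines $\ell$ and $m$, the function $1_\ell1_m$ has a nonzero corner sum only at $\ell\cap m$, and it is the image of $W$ under a linear form on $M_0$. These corner sums form $c$ orbits and have finite supports. Hence the second components of the $J_i$ lie in distinct regular orbits as soon as $\rho$ is injective on a certain finite subset of $\Gamma$. Those of the $z_i$ are zero.

Choose $\rho_0$ injective on this subset and as in Lemma \ref{Lm:amalgam}(2). The properties in that lemma pass to $\rho$. They say that the $2c$ ordered pairs $(C,\rho(h_j)C)$ lie in distinct regular orbits. These orbits include both orderings of each pair, so the $z_i$ lie in distinct regular orbits.
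\end{proof}

\subsection{Extensions}

Let $Y\in\V$, and let $M$ be a finite $\F_2G_Y$-module on which $G_Y$ acts through a $2$-group. Let $\varphi_{x,y}=\varphi_{y,x}$, for $x,y\in Y$, be permutations of $M$ such that $\varphi_{gx,gy}(gv)=g\varphi_{x,y}(v)$ for $g\in G_Y$. Define $Y_\varphi=Y\times M\times M$ with the operation
\[
(x,a,s)\cdot(y,b,t)=\bigl(xy,\ x\inv(b+s),\ x\inv(t+\varphi_{x,y}(a+b))\bigr).
\]
For $|Y|=1$ and $M=\F_2$ this gives the two latin rumples of order $4$. The construction combines the central extensions of \cite[{\S}6.2]{BKSV} with the use of symmetric functions in \cite{CCS,CO}.

\begin{proposition}\label{Pr:extension}
We have $Y_\varphi\in\V$. The lifts to $Y_\varphi$ of a coloring of $D$ by $Y$ are in bijection with the labelings of $D$ in $M$ that have $W(R_0)=0$ and satisfy
\begin{equation}\label{Eq:lift}
\psi=0,\qquad J=\varphi_{\iota(\ell),\iota(m)}(v)
\end{equation}
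at every crossing, where $\ell$ and $m$ are the lines involved.
\end{proposition}
\begin{proof}
Take elements $(x,a,s)$, $(y,b,t)$, $(w,k,r)$. The left side of \eqref{Eq:Rump} is the image under $(x\circ(xy))\inv$ of
\[
\bigl(w,\ k+s+t+\varphi_{x,y}(a+b),\ r+\varphi_{x,w}(a+k)+\varphi_{y,w}(b+k)\bigr).
\]
This is symmetric in the first two elements. A product and either of its factors clearly determine the other factor. A quasigroup satisfying \eqref{Eq:Rump} is a rumple \cite[Prop.~3.1]{BKSV}. Modulo their actions on $Y$ and their linear actions on $M$, products of left translations are triangular maps whose steps are translations of $M$. So $\lmlt{Y_\varphi}$ is a $2$-group.

A labeling assigns to a semiarc $e$ the $\Gamma$-invariant pair
\begin{equation}\label{Eq:color}
g(e^-)\inv\bigl(b(e)+W(e^-),\ W(e^-)+W(e^+)\bigr),
\end{equation}
and substitution shows that the coloring rule is equivalent to \eqref{Eq:lift}. Conversely, let a lift have the coordinates $a(e)$, $s(e)$. The four values $g(e^-)s(e)$ at a crossing add up to $0$. So \eqref{Eq:color} can be solved uniquely for $W$ with $W(R_0)=0$, and then for $b$.
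\end{proof}

\subsection{Latin rumples with feedback}

In an extension, the group that acts on the fiber is supplied by the base. We now let one of the new coordinates supply the group. Put
\[
N=\xi\,\mathrm{Mat}_n\bigl(\F_4[\xi]/(\xi^{3n})\bigr),\qquad H=(1+N)\rtimes\gen u,
\]
where $u$ is the nontrivial automorphism of $\F_4$. Then $H$ is a $2$-group, and it acts linearly on $N$, with $1+N$ acting by left multiplication. The map $\mu:H\to N$, $(1+r)u^i\mapsto r$, satisfies $\mu(gh)=\mu(g)+g\mu(h)$. Fix $\omega\in\F_4\setminus\F_2$, so that $u(\omega)=\omega+1$.

Let $M$ be a finite $\F_2H$-module, and put
\[
V=N\oplus N\oplus N\oplus\F_2\oplus M.
\]
Subscripts $1,\dots,5$ will denote these coordinates. Let $U$ be the sum of the last three summands, and let $v_U$ be the projection of $v$ to $U$. Choose an equivariant permutation $\varphi$ of $U$ and equivariant maps $\beta_1,\beta_3,\Psi_2:U\to N$. None of these needs to be linear. Define $\theta,\Psi:V\to V$ by
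\begin{align*}
(\theta_2,\theta_4,\theta_5)(v)&=\varphi(v_U),
&\Psi(v)&=\bigl(\theta_4(v)\theta_2(v),\ \Psi_2(v_U),\ 0,\ 0,\ 0\bigr),\\
\theta_1(v)&=v_1+\omega\Psi(v)_1+\beta_1(v_U),
&\theta_3(v)&=v_2+\omega\Psi(v)_2+\beta_3(v_U).
\end{align*}
For $x=(a,s)$ and $y=(b,t)$ in $X=V\times V$, put $g_x=(1+s_1)u$ and
\begin{equation}\label{Eq:feedback}
x\cdot y=g_x\inv\bigl(b+s+\Psi(a+b),\ t+\theta(a+b)\bigr).
\end{equation}

\begin{proposition}\label{Pr:feedback}
We have $X\in\V$, and $x\mapsto g_x$ extends to a homomorphism $G_X\to H$.
\end{proposition}
\begin{proof}
The map $\Psi$ is equivariant and depends only on $v_U$. Let $\tau$ exchange the second and third coordinates of $V$. For $g\in(1+N)u^i$ and $p\in V$ with $p_U=0$, we have
\begin{equation}\label{Eq:theta}
g\,\theta\bigl(g\inv(v+p)\bigr)=\theta(v)+\tau\bigl(p+i\Psi(v)\bigr).
\end{equation}
Let $w=(k,r)$ be a third element, and abbreviate $\theta(a+b)$ by $\theta_{xy}$, and so on. Then $g_xg_{xy}=1+(s+t+\theta_{xy})_1$. By \eqref{Eq:theta}, this element of $H$ maps $(xy)(xw)$ to
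\[
\bigl(k+s+t+\theta_{xy}+\Psi_{xw}+\Psi_{yw},\ \ r+\theta_{xw}+\theta_{yw}+\tau(\Psi_{xy}+\Psi_{xw}+\Psi_{yw})\bigr).
\]
Both expressions are symmetric in $x$ and $y$. This proves \eqref{Eq:Rump} and the last assertion.

Apart from the linear map $g_x\inv$, the map $L_x$ translates $b_U$, then the rest of $b$, and then $t$, each by an amount depending on the preceding coordinates. So the $L_x$ are bijective and generate a $2$-group.

It remains to recover $x$ from $y$ and $xy=(b',t')$. Since $H$ acts trivially on $\F_2$, we know $\chi=\theta_4(a+b)=t_4+t_4'$. The choice of the first coordinate of $\Psi$ gives
\[
(1+s_1)\,u(b_1'+\chi t_2')=b_1+\chi t_2+s_1.
\]
This determines $s_1$, because $1+u(b_1'+\chi t_2')$ is invertible. Now $g_x$ is known, and hence so is $\theta(a+b)$. The map $\theta$ is bijective, since $\theta(v)$ determines first $v_U$ and then $v_1$, $v_2$. So we obtain $a$, and finally $s$.
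\end{proof}

\subsection{Realization of finite $2$-quotients}

\begin{theorem}\label{Th:realize}
Let $\gamma$ fill $\Sigma$, and let $\Gamma_0\unlhd\Gamma$ have $2$-power index. Then there are a coloring of $D$ by some $X\in\V$ and a homomorphism from $G_X$ to a finite $2$-group $H$ such that:
\begin{enumerate}
\item the resulting holonomy $\rho:\Gamma\to H$ is separating, and $\ker\rho\le\Gamma_0$;
\item there is a $G_X$-equivariant map $z:X\times X\to\F_2[H/C]$, where $C=\gen{\rho(\eta)}$, such that $z(\iota(\ell_0),\iota(h\ell_0))=C+\rho(h)C$ for all $h\in\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
We choose $\rho$ first, then a labeling, and only then the operation.

\emph{The homomorphism.} Let $T$ be the largest free abelian quotient of $\Gamma$ that kills $\delta$. It has rank at least $3$, and by Lemma \ref{Lm:graph} it is generated by the $h_j$. The two $h_j$ that belong to one orbit of crossings have opposite images in $T$. Choose three orbits of essential crossings whose images in $T/2T$ are independent, and call them \emph{special}. There is a homomorphism $\alpha:\Gamma\to\Z$ that kills $\delta$ and is odd on the $h_j$ belonging to special orbits.

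Take $\rho_0$ from Lemma \ref{Lm:separating}, with $\ker\rho_0\le\Gamma_0$. Represent its image faithfully by upper unitriangular $n\times n$ matrices over $\F_2$, and multiply each $(i,j)$ entry above the diagonal by $\xi^{3(j-i)}$. We may thus regard $\rho_0$ as a homomorphism to $1+N_3$, where $N_i\subseteq N$ consists of the matrices over $\F_2[\xi]$ that are divisible by $\xi^i$. Let $\nu(R)$ be the parity of the number of lines (for $D$, of strands) separating $R$ from $R_0$. Put
\[
\rho(h)=(1+\xi)^{\alpha(h)}\rho_0(h)\,u^{\nu(hR_0)}\in H.
\]
This is a homomorphism. Its kernel lies in $\ker\rho_0$, and $\rho(\eta)$ has the same order as $\rho_0(\eta)$. So $\rho$ is separating.

If an equivariant function $J$ is supported on one special orbit, then $\per(J)=(1+\rho(h))r$, where $r$ is one of its values and $\alpha(h)$ is odd. On $N_i$, the operator $1+\rho(h)$ is left multiplication by $\xi$ times an invertible matrix. Hence, for $i\ge1$ and each special orbit,
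\begin{equation}\label{Eq:onto}
\text{every element of $N_{i+1}$ is $\per(J)$ for an $N_i$-valued $J$ supported on that orbit.}
\end{equation}

\emph{The labeling.} Let $M=M(\rho)$. We label $D_0$ in $V$, one coordinate at a time, using Lemma \ref{Lm:integrate}. Superscripts indicate the coordinate.

In the fifth coordinate take the standard labeling.

In the fourth coordinate, every invariant function $J^4$ has $\per(J^4)=0$, and $\delta*0=0$ is one linear condition on $J^4$. The solutions supported on the special orbits form a space of dimension at least $2$. So one of them equals $0$ on a special orbit $O_0$ and equals $1$ on a special orbit $O_1$. Take the corresponding $W^4$, and put $b^4=h*0$ along $h\ell_0$. Parallel lines have the same $b^4$.

In the first coordinate use the action $h*r=\mu(\rho(h))+\rho(h)r$. Then $\eta*0\in N_3$. By \eqref{Eq:onto}, there are $N_2$-valued functions $I_0$ and $I_1$, supported on $O_0$ and $O_1$, with $\per(I_0)=\per(I_1)=\eta*0$. Take $b^1$ with changes $\psi^1=I_1$.

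In the second coordinate take $W^2$ with corner sums $J^2=I_0+I_1$. For its affine action we have $\eta*0\in N_2$. By \eqref{Eq:onto}, there is $b^2$ whose changes $\psi^2$ are supported on $O_1$.

In the third coordinate use the linear action and $b^3=0$. Finally, choose $W^1$ and $W^3$ so that $W^1(R_0)=0$, and so that $J^1=v^1$ and $J^3=v^2$ at inessential crossings. Note that
\begin{equation}\label{Eq:product}
\psi^1=J^4J^2\qquad\text{at every crossing.}
\end{equation}

\emph{The operation.} We choose the parameters of \eqref{Eq:feedback} so that every crossing, with source $R$, satisfies
\begin{equation}\label{Eq:rule}
\psi=\Psi(v),\qquad J=\theta(v)+\nu(R)\,\tau\Psi(v).
\end{equation}
By \eqref{Eq:theta}, these conditions are $\Gamma$-invariant. Since $\rho$ is separating, the vectors $v_U$ and $(J^2,J^4,J^5)$ at the $c$ representative essential crossings lie in $2c$ distinct regular $H$-orbits. Let $\varphi$ exchange the two vectors of each crossing, equivariantly, and fix all other orbits. On the orbits of these $v_U$, define first $\Psi_2$ and then $\beta_1$, $\beta_3$ so that \eqref{Eq:rule} holds. The one remaining equation is \eqref{Eq:product}. Put $\Psi_2=\beta_1=\beta_3=0$ elsewhere.

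At an inessential crossing, $v_U=(0,0,v^5)$ is fixed by a conjugate of $C$, so its orbit is not regular. There $\Psi(v)=0$ and $\theta(v)=(v^1,0,v^2,0,v^5)=J$, as required. Now pass to $D$ by Lemma \ref{Lm:cable}. The conditions \eqref{Eq:rule} persist, since $\theta(0)=\Psi(0)=0$, and since at position $(i,j)$ of a grid both terms of the formula for $J$ change by $(i+j)\tau\psi$.

Put $g(R)=(1+W^1(R))u^{\nu(R)}$, so that $g(R_0)=1$ and $g(hR)=\rho(h)g(R)$. Define $f(e)\in X$ by \eqref{Eq:color}. Then $f$ is $\Gamma$-invariant, and the cocycle identity for $\mu$ gives $g(e^+)=g(e^-)g_{f(e)}$. Let semiarcs $e$, $e'$ with colors $x$, $y$ bound a source $R$. By \eqref{Eq:feedback} and \eqref{Eq:theta},
\[
g(e^+)(x\cdot y)=\bigl(b(e')+\Psi(v)+W(e^+),\ \ W(R)+W(e'^+)+\theta(v)+\nu(R)\tau\Psi(v)\bigr).
\]
By \eqref{Eq:rule}, this says that $x\cdot y$ is the color of the continuation of $e'$. So $f$ is a coloring, and its holonomy in $H$ is $\rho$.

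For (2), let $z((a,s),(b,t))$ be the $\F_2[H/C]$-component of $a_5+b_5$. It is equivariant by \eqref{Eq:feedback}. For adjacent lines we have $z(\iota(\ell),\iota(m))=b^5(\ell)+b^5(m)$. Adding along a path in the crossing graph gives the same formula for all pairs of lines.
\end{proof}

\section{The classification}\label{sec:class}

Throughout this section, $K$ and $K'$ have the same number of colorings by every $X\in\V$. Primes mark the objects attached to $K'$. We put $c=0$ for the trivial flat knot.

\subsection{The common completion}

Take the product of all colorings of $K$ by members of $\V$ of order at most $n$, using one rumple of each isomorphism type. Let $X_n\in\V$ be the subrumple generated by its colors. The $X_n$ form an inverse system of surjections, and $\Col_X(K)=\varinjlim\mathrm{Hom}(X_n,X)$ for $X\in\V$. The following counting argument goes back to Lov\'asz \cite{Lov}; compare \cite{Dar}.

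\begin{lemma}\label{Lm:lovasz}
The inverse systems $(X_n)$ and $(X_n')$ are isomorphic.
\end{lemma}
\begin{proof}
By induction on $|X|$, the two knots have the same number of colorings whose colors generate $X$. So $K'$ has a coloring that generates $X_n$. As $X_n$ embeds in a product of members of $\V$ of order at most $n$, this coloring factors through $X_n'$. By symmetry, $X_n'\cong X_n$.

For $m<n$, the rumple $X_m$ is the quotient of $X_n$ by the intersection of the kernels of all homomorphisms to members of $\V$ of order at most $m$. An isomorphism at level $n$ therefore induces one at each lower level, and K\"onig's lemma finishes the proof.
\end{proof}

We identify the two systems. Both knots are then colored by each $X_n$, and these two colorings have the same number of lifts along any homomorphism $X\to X_n$ with $X\in\V$.

Let $\widehat X=\varprojlim X_n$, and let $\widehat G$ be the inverse limit of the pro-$2$ completions of the groups $G_{X_n}$. It acts on $\widehat X$, and each cocycle $\kappa$ extends continuously to $\widehat G\to\Z_2X_n$. Suppose that $K$ is nontrivial. Theorem \ref{Th:realize} has the following consequences.
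\begin{itemize}
\item The holonomy embeds $\widehat\Gamma$ in $\widehat G$. We write $\overline C$ for the closure of $\gen\eta$. Then $\Gamma\cap\overline C=\gen\eta$, because $q$ is a power of $2$.
\item The map $\iota$ from lines to $\widehat X$ is injective.
\item For large $n$, the points $\iota(m_j)$ lie in distinct $\overline C$-orbits of $X_n$.
\item Every finite quotient $G_0$ of $\widehat G$ factors through one for which the holonomy is separating. Indeed, apply the theorem with $\Gamma_0=\ker(\Gamma\to G_0)$ and take the image of $\widehat G$ in $G_0\times H$.
\end{itemize}
The same holds for $K'$ if it is nontrivial.

\subsection{Recognizing the crossings}

\begin{proposition}\label{Pr:match}
Suppose that $K$ is nontrivial and $c'\le c$. Then $c'=c$, and there is $w\in\widehat G$ such that
\[
w\,\iota(\ell_0)=\iota'(\ell_0'),\qquad w\inv\eta'w\in\overline C,\qquad w\inv h_j'w\in\bigcup_i\overline Ch_i\overline C\quad\text{for all }j.
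\]
\end{proposition}
\begin{proof}
For each nontrivial knot, use Lemma \ref{Lm:graph} to fix circuits through $\ell_0$ in which the neighbors of $\ell_0$ are $m_1$ and $m$, for $m=m_2,\dots,m_{2c},\eta m_1$. Take $n$ and a finite quotient $G$ of $\widehat G$ acting on $X_n$, such that $\rho:\Gamma\to G$ is separating and the following conditions hold for each nontrivial knot.
\begin{enumerate}
\item[(a)] The map $\iota$ to $X_n$ is injective on the vertices of each chosen circuit.
\item[(b)] If $h\ne1$ carries an edge of a chosen circuit to an edge of the same circuit, then $\rho(h)\ne1$.
\item[(c)] We have $\rho(\eta)\ne1$, and $\rho(h_j)\notin\gen{\rho(\eta)}$ for all $j$.
\end{enumerate}
Such pairs $(n,G)$ are cofinal. By compactness, it suffices to find $w$ in $G$.

\emph{A family of extensions.} Let $M$ be the direct sum of $M(\rho)$ and a free $\F_2G$-module with basis $y_1,\dots,y_c$. Let $p_i$ be the unordered pair of $\iota$-values in $X_n$ at the $i$th essential crossing of $K$. An equivariant family $\varphi$, indexed by unordered pairs $p$ from $X_n$, is the same thing as an equivariant permutation of the pairs $(p,v)$, $v\in M$, that preserves $p$. By the \emph{type} of a crossing in a labeling we mean the $G$-orbit of its pair $(p,v)$.

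The $3c$ pairs $(p_i,z_i)$, $(p_i,J_i)$, $(p_i,y_i)$ lie in distinct regular orbits. For $I\subseteq\{1,\dots,c\}$, let $\varphi^I$ fix all other orbits and act over $p_i$ by
\[
J_i\mapsto z_i,\qquad
\begin{cases}
z_i\mapsto J_i,\quad y_i\mapsto y_i&\text{if }i\notin I,\\
z_i\mapsto y_i,\quad y_i\mapsto J_i&\text{if }i\in I.
\end{cases}
\]
For large $m$, each $\varphi^I$ defines an extension of $X_m$. The two knots have the same number $L(I)$ of lifts to this extension. Put
\[
A=\sum_I(-1)^{|I|}L(I).
\]
If $K'$ is trivial, then $L(I)=|M|^2$ for all $I$, and $A=0$. For a nontrivial knot, Proposition \ref{Pr:extension} writes $A$ as a sum over labelings with $\psi=0$. Consider a labeling, of either knot, whose contribution is not zero.

For every $i$, it has a crossing of type $(p_i,z_i)$ or $(p_i,y_i)$. Otherwise its terms would cancel in pairs. The affine action factors through a finite $2$-group, so $b$, like $\iota$, is a function on lines. At an inessential crossing the pair $(p,v)$ is fixed by a conjugate of the image of $\eta$, so by (c) its type is not regular. The essential crossings have at most $c$ types, or $c'$ for $K'$. Hence the knot has exactly $c$ orbits of edges in its crossing graph. They can be numbered so that the $i$th orbit has type $(p_i,z_i)$ or $(p_i,y_i)$.

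The values $v$ add up to zero along every circuit. Take a chosen circuit that meets the $i$th orbit, and look at the component in $\F_2Gy_i$. By (b), the type $(p_i,y_i)$ is impossible. The $y_i$-component of $b$ is therefore constant on the connected crossing graph. So the $y_i$-component of $J=v$ vanishes at the inessential crossings.

Suppose that the labeling satisfies \eqref{Eq:lift} for $\varphi^I$, where $i\in I$. The sum of $J$ over one period of a strand along $\ell_0$ lies in $(\gamma+1)M=(\eta+1)M$, since it is the total change of $W(e^-)+W(e^+)$. Only the $i$th orbit contributes to its $y_i$-component. Modulo $(\eta+1)M$, this component is $d^2(1+h_j\inv)gy_i$ for some $j$ and some $g\in G$. As $d$ is odd, this contradicts (c).

So only $I=\emptyset$ contributes. Thus $A$ is the number of labelings that satisfy \eqref{Eq:lift} for $\varphi^\emptyset$ and whose essential crossings have exactly the types $(p_i,z_i)$, $1\le i\le c$. For $K$, the standard labeling gives such a labeling, after we apply Lemma \ref{Lm:cable} and subtract $W(R_0)$ from $W$ and $b$. Hence $A>0$. It follows that $c'=c$ and that $K'$ has such a labeling too.

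\emph{A map of crossing graphs.} Map $G/C$ to $X_n$ by $gC\mapsto g\iota(\ell_0)$. For adjacent lines $\ell$, $m$ of $K'$, we have shown that
\[
b'(\ell)+b'(m)=o(\ell,m)+o(m,\ell),
\]
where $o(\ell,m),o(m,\ell)\in G/C$ lie over $\iota'(\ell)$ and $\iota'(m)$, and form a translate of some $(C,\rho(h_i)C)$. By (a), $\iota'(\ell)\ne\iota'(m)$, so $o$ is well defined and equivariant.

Add these equations along a chosen circuit. By (a), just two of the terms lie over $\iota'(\ell_0')$, so they are equal. Hence $o(\ell_0',m)$ has the same value $wC$ for $m=m_1',\dots,m_{2c}',\eta'm_1'$. Therefore $\eta'$ fixes $wC$, and $o(\ell_0',m)=wC$ for every neighbor $m$. By equivariance, $o(m_j',\ell_0')=h_j'wC$. The three assertions about $w$ follow.
\end{proof}

\subsection{Recovering the curve}

We use one standard fact. Suppose that the group of a closed orientable hyperbolic surface acts on a simplicial tree without inversions, with cyclic edge stabilizers and with no global fixed point. Then, up to subdivision, the minimal invariant subtree is dual to a nonempty family of disjoint essential simple closed curves \cite[Thm.~III.2.6]{MS}; see also \cite[{\S}5.1]{GL}. In particular, a filling element fixes no vertex.

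\begin{proof}[Proof of Theorem \ref{Th:main}]
It remains to deduce (4) from the hypothesis of this section. We may assume that $K$ is nontrivial and $c'\le c$. By Proposition \ref{Pr:match}, $c'=c$, so the proposition also applies with the knots exchanged.

Replace the subgroup $\Gamma'$ of $\widehat G$ by $w\inv\Gamma'w$, and $\iota'$ by $w\inv\iota'$. Since
\[
\kappa(w\inv hw)=w\inv\kappa(h)+(w\inv hw-1)\,w\inv\kappa(w),
\]
Lemma \ref{Lm:omega} remains true for $K'$ over $\Z_2$. By Lemmas \ref{Lm:graph} and \ref{Lm:amalgam}, we now have
\[
\Gamma'\le\gen{\Gamma,\overline B}=\Gamma*_B\overline B,\qquad\eta'\in\overline C,\qquad\iota'(\ell_0')=\iota(\ell_0).
\]

The group $\Gamma'$ acts on the Bass-Serre tree of this amalgam with cyclic edge stabilizers, and the filling element $\eta'$ fixes the vertex $\overline B$. So $\Gamma'$ fixes a vertex. It has the form $a\Gamma$, as $\Gamma'$ is not abelian. Since $B$ is malnormal in $\Gamma$, no nontrivial element fixes two edges at a vertex of this form. The vertices $\overline B$ and $a\Gamma$ are both fixed by $\eta'$, so they are adjacent. As $\overline B=\overline CB$, we can take $a\in\overline C$.

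Conjugating once more, by $a$, preserves the three properties above and gives $\Gamma'\le\Gamma$. A closed surface subgroup of $\Gamma$ has finite index, and by symmetry the two surfaces have the same genus. So $\Gamma'=\Gamma$. The stabilizer of $\iota(\ell_0)$ in this group is both $\gen\eta$ and $\gen{\eta'}$. Thus $\eta'=\eta^{\pm1}$, and $\iota=\iota'$ on $\Gamma/\gen\eta$.

By the Dehn-Nielsen theorem, the identification $\Gamma'=\Gamma$ is induced by a homeomorphism $\Phi:\Sigma'\to\Sigma$. A lift of $\Phi$ identifies the circles at infinity equivariantly, so it preserves adjacency of lines and attracting fixed points. Apply Lemma \ref{Lm:omega} to the element $\eta$ for both knots, with the same representatives $m_j$. For large $n$, the $\iota(m_j)$ lie in distinct $\overline C$-orbits of $X_n$, and we obtain $d\varepsilon_j=d'\varepsilon_j'$ in $\Z_2$. Hence $d=d'$, and $\Phi$ carries positive sides to positive sides.

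Either $\Phi$ preserves orientation and $\gamma'=\gamma$, in which case $K'=K$, or $\Phi$ reverses orientation and $\gamma'=\gamma\inv$, in which case $K'=\overline K$.
\end{proof}

\section{Multipermutation and affine rumples}\label{sec:special}

\subsection{Smaller classes of rumples}

The \emph{retraction} of a rumple identifies $x$ and $y$ when $L_x=L_y$. A rumple is \emph{multipermutation} if some iterated retraction has one element \cite{ESS}. Null-homologous filling curves exist, and Proposition \ref{Pr:match} shows that they are nontrivial flat knots. So Theorem \ref{Th:main} fails for multipermutation rumples:

\begin{proposition}\label{Pr:mp}
A null-homologous diagram has exactly $|X|$ colorings by a finite multipermutation rumple $X$.
\end{proposition}
\begin{proof}
The regions on $\Sigma$ can be numbered by integers so that $n(e^+)=n(e^-)+1$. Each $x\in X$ gives the coloring $e\mapsto\sigma^{n(e^-)}(x)$. Any coloring is determined by its image in the retraction and the color of one semiarc. By induction on the number of retractions, there are no other colorings.
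\end{proof}

Our constructions depend on characteristic $2$, and they use nonlinear parameters.

\begin{problem}
Do finite affine latin rumples detect the trivial flat knot? Do latin rumples of odd order?
\end{problem}

\subsection{The groups that carry affine latin rumples}

By \cite[{\S}4.1]{BKSV}, there is an affine latin rumple over an abelian group $G$ if and only if $\psi\varphi\inv-\varphi\inv\psi=1$ for some automorphisms $\varphi$, $\psi$ of $G$. The problem in \cite[{\S}4.2]{BKSV} asks for which finite $G$ this happens. It suffices to consider $p$-groups.

\begin{theorem}
Let $G$ be a finite abelian $p$-group, and let $r_j=\dim_{\F_p}p^jG/p^{j+1}G$ for $j\ge0$. There is an affine latin rumple over $G$ if and only if every positive integer that occurs exactly $e$ times among the $r_j$ is divisible by $p^e$.
\end{theorem}
\begin{proof}
The sequence $(r_j)$ is nonincreasing. If $r_j=\dots=r_{j+e-1}$, then $p^jG/p^{j+e}G$ is free of rank $r_j$ over $\Z/p^e\Z$. If its identity map is a commutator, taking traces shows that $p^e$ divides $r_j$.

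Conversely, let $I$ be the ideal of $\Z[x]$ generated by the monomials $p^jx^{r_j}$, so that $\Z[x]/I\cong G$ as a group. If $r_j>0$ and $p^e$ is the largest power of $p$ dividing $r_j$, then $r_{j+e}<r_j$ by hypothesis. Hence $p^jr_jx^{r_j-1}\in I$, and $d/dx$ acts on $\Z[x]/I$. Both $d/dx$ and multiplication by $x$ are nilpotent there. Take $\psi=1+d/dx$ and $\varphi\inv=1+x$.
\end{proof}

The sequences $(2,2,2)$ and $(4,2)$ account for the computer results of \cite{BKSV} that there is no affine latin rumple over $(\Z/8\Z)^2$, while there are some over $(\Z/4\Z)^2\times(\Z/2\Z)^2$.

\end{document}
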